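\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\newcommand{\bg}{\mbox{\rm BG-rank}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\wt}[1]{\lVert #1\rVert}

\begin{document}

\title[The BG-rank and cranks modulo powers of $5$]
{The BG-rank of a partition and cranks modulo all powers of $5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p_j(n)$ count the partitions of $n$ with BG-rank $j$. Berkovich and Garvan showed that the $5$-core crank splits the partitions counted by $p_j(5n+4)$ into five classes of the same size. We construct cranks of this kind for every power of $5$. If
\[
24n\equiv 1+3(4j-1)^2\pmod{5^m},
\]
then our crank splits the partitions counted by $p_j(n)$ into $5^{\lfloor m/2\rfloor+1}$ equal classes, and it lifts the $5$-core crank when $n\equiv4\pmod5$. The crank and its orbits are given by finitely many linear conditions and affine maps, independent of $n$ and $j$. The construction also yields a crank for Ramanujan's congruence modulo $5^m$, for every $m$. For the moduli $5$ and $25$ we give closed formulas.
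\end{abstract}
\maketitle

\section{Introduction}\label{sec:1}

Let $\pi=(\lambda_1,\lambda_2,\ldots)$ be a partition, with norm $|\pi|=\sum\lambda_i$. The cell in row $a$ and column $b$ of its diagram has content $b-a$. We write $\ct(\pi)$ for the sum of all contents, and $r_i(\pi,t)$ for the number of cells whose content is $\equiv i\pmod t$. The $t$-core of $\pi$ is what remains when rim hooks of length $t$ are removed for as long as possible. It is encoded \cite{GKS} by the vector
\[
\vec n(\pi,t)=(n_0,\ldots,n_{t-1}),\qquad n_i=r_i(\pi,t)-r_{i+1}(\pi,t).
\]
The BG-rank \cite{BG1} and the $5$-core crank \cite{GKS}, normalized as in \cite{BG2}, are
\begin{align}
\bg(\pi)&=r_0(\pi,2)-r_1(\pi,2),\nonumber\\
c_5(\pi)&\equiv1+\sum_{i=0}^4(2-i)r_i(\pi,5)\equiv 1+2|\pi|-\ct(\pi)\pmod5.\label{eq:c5}
\end{align}
Let $p_j(n)$ be the number of partitions of $n$ with BG-rank $j$. Let $p^{(\ell)}(w)$ be the number of $\ell$-tuples of partitions with total norm $w$, so that $p^{(1)}(w)=p(w)$. Then \cite{BG1,CJW}
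\begin{equation}\label{eq:w}
p_j(n)=p^{(2)}(w),\qquad n=2w+j(2j-1),
\end{equation}
and both sides vanish unless $w$ is a nonnegative integer. The congruences modulo $5$ for $p_j(n)$ found in \cite{BG1} amount to
\begin{equation}\label{eq:mod5}
p_j(n)\equiv0\pmod5\quad\mbox{if } w\equiv2,3,4\pmod5.
\end{equation}
They include $p_j(5n+4)\equiv0\pmod 5$. Berkovich and Garvan \cite[Theorem 4.1]{BG2} explained this case by an orbit construction, which shows that $c_5$ takes each value equally often on the partitions counted by $p_j(5n+4)$. They asked for a combinatorial proof of the remaining cases.

There are also congruences modulo all powers of $5$. For $m\ge1$,
\begin{align}
p(w)&\equiv0\pmod{5^m}&&\mbox{if }24w\equiv1\pmod{5^m},\label{eq:watson}\\
p^{(2)}(w)&\equiv0\pmod{5^{\lfloor m/2\rfloor+1}}&&\mbox{if }12w\equiv1\pmod{5^m}.\label{eq:tang}
\end{align}
The first is Ramanujan's congruence, proved by Watson \cite{W}. We quote the second from Tang \cite[Theorem 1.2]{T}; see \cite{Ra,A} for earlier work on such families. Since $24n-1-3(4j-1)^2=4(12w-1)$, the condition in \eqref{eq:tang} reads
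\begin{equation}\label{eq:cond}
24n\equiv1+3(4j-1)^2\pmod{5^m}.
\end{equation}

Much less is known about cranks for these families. Garvan, Kim and Stanton \cite{GKS} found cranks for \eqref{eq:watson} with $m=1,2$. Garvan \cite{G1} made the second more explicit and treated the modulus $49$. For pairs of partitions, the biranks of Hammond and Lewis \cite{HL} and of Garvan \cite{G2} account for the modulus $5$, with proofs by generating functions. Recently Xiong \cite{X} strengthened the theorem of Berkovich and Garvan in another direction, still modulo $5$. He proved that the quotient of the crank polynomial by $1+z+\cdots+z^4$ has nonnegative coefficients. We know of no earlier crank giving equal classes for \eqref{eq:watson} with $m\ge3$, or for \eqref{eq:tang} with $m\ge2$.

In this paper we construct such cranks for all $m$. Any set whose size is divisible by $M$ can be counted off into $M$ equal classes, so we must say what is required of a crank. Call a subset of $\Q^d$ \emph{semilinear} if it is a finite union of sets, each cut out of a coset of a full lattice by finitely many rational linear inequalities. Semilinear sets are closed under finite unions, intersections, differences and products. A function with finitely many values is semilinear if its level sets are. A bijection is \emph{piecewise affine} if its domain splits into finitely many semilinear pieces, on each of which it agrees with an invertible affine map.

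\begin{theorem}\label{thm:main}
Let $m\ge1$, $k=\lfloor m/2\rfloor+1$ and $t=2\cdot5^m$. Let $\mathcal P_m$ be the set of partitions whose norm $n$ and BG-rank $j$ satisfy \eqref{eq:cond}. There are a statistic $c:\mathcal P_m\to\Z/5^k\Z$ and a permutation $\widehat O$ of $\mathcal P_m$ with the following properties.
\begin{enumerate}
\item[(i)] $c(\pi)$ is a semilinear function of $\vec n(\pi,t)$. The operator $\widehat O$ fixes the $t$-quotient and acts on $\vec n(\pi,t)$ by a piecewise affine bijection.
\item[(ii)] $\widehat O$ has order $5^k$, preserves the norm and the BG-rank, and satisfies $c(\widehat O(\pi))=c(\pi)+1$.
\item[(iii)] $c(\pi)\equiv c_5(\pi)\pmod5$ if $|\pi|\equiv4\pmod5$.
\end{enumerate}
In particular, whenever \eqref{eq:cond} holds, $c$ splits the partitions counted by $p_j(n)$ into $5^k$ equal classes.
\end{theorem}

By (i), a single finite list of linear tests and affine maps, in a fixed number of variables, serves all $n$ and $j$. The method applies to any number of partitions, and it reaches the largest possible modulus.

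\begin{theorem}\label{thm:general}
Let $\ell,m\ge1$. Let $M$ be a positive integer that divides $p^{(\ell)}(w)$ for all $w$ with $24w\equiv\ell\pmod{5^m}$. On the $\ell$-tuples of partitions of such $w$ there is a statistic modulo $M$ which is a semilinear function of the $5^m$-cores, and which splits the tuples of each $w$ into $M$ equal classes. It is increased by $1$ under a norm-preserving operator of order $M$, which fixes the $5^m$-quotients and is piecewise affine on the $5^m$-cores.
\end{theorem}

The case $\ell=1$, $M=5^m$ is a crank for \eqref{eq:watson}. The cranks in both theorems are defined by a recursion of $m$ steps. The bijections behind them do not depend on \eqref{eq:watson} or \eqref{eq:tang}. We use these congruences only at the end, to see that finitely many multiplicities are divisible by the right power of $5$. Thus we do not claim a new proof of the congruences for general $m$.

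Section \ref{sec:2} describes $5$-cores, and pairs of them, inside the fifth cyclotomic field.

Section \ref{sec:3} gives combinatorial proofs of \eqref{eq:mod5} and of the case $m=2$ of \eqref{eq:tang}, with cranks in closed form.

Section \ref{sec:4} uses the lattice $\mathsf E_8$ to find further bijections for pairs of $5$-cores.

Section \ref{sec:5} derives from them three bijections for longer tuples.

Section \ref{sec:6} contains the proofs of Theorems \ref{thm:main} and \ref{thm:general}.

Section \ref{sec:7} lists some open questions.

\section{Four bijections}\label{sec:2}

The first bijection is the Littlewood decomposition \cite{JK,GKS}. It sends $\pi$ to its $t$-core and its $t$-quotient $(\hat\pi_0,\ldots,\hat\pi_{t-1})$, and
\[
|\pi|=|\pi_{t\text{-core}}|+t\sum_i|\hat\pi_i|.
\]
Let $B(\pi)=\{\lambda_a-a:a\ge1\}$. Then $n_i$ is the number of nonnegative integers $\equiv i\pmod t$ in $B(\pi)$, less the number of negative ones missing from it. The quotient is defined by
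\[
\{b:i+tb\in B(\pi)\}=B(\hat\pi_i)+n_i.
\]
A partition is a $tu$-core if and only if every $\hat\pi_i$ is a $u$-core. The resulting bijection
\begin{equation}\label{eq:tower}
\{tu\mbox{-cores}\}\longrightarrow\{t\mbox{-cores}\}\times\{u\mbox{-cores}\}^t
\end{equation}
is piecewise affine in the $\vec n$-vectors. Indeed, the entries of $\vec n(\pi,tu)$ in positions $i,i+t,i+2t,\ldots$ add up to $n_i$, and they form the $\vec n$-vector modulo $u$ of the set $B(\hat\pi_i)+n_i$. Translating a set by $1$ changes its vector $(v_0,\ldots,v_{u-1})$ into $(v_{u-1}+1,v_0,\ldots,v_{u-2})$. So \eqref{eq:tower} is affine once each $n_i$ is fixed modulo $u$.

We denote the $2$-quotient of $\pi$ by $(\mu,\nu)$. If $\bg(\pi)=j$, the $2$-core is a staircase of norm $j(2j-1)$, and $w=|\mu|+|\nu|$ in \eqref{eq:w}. Adding a cell of content $a$ to $\mu$ adds a domino with contents $2a+2j-1$, $2a+2j$ to $\pi$. For $\nu$ the contents are $2a-2j$, $2a-2j+1$. Hence
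\[
\ct(\pi)=4\ct(\mu)+4\ct(\nu)+(4j-1)(|\mu|-|\nu|).
\]
Define
\[
c'(\pi)\equiv\ct(\mu)+\ct(\nu)-1\pmod5 .
\]
If $w\equiv3$ and $|\pi|\equiv4\pmod5$, then $5\mid4j-1$, and \eqref{eq:c5} gives
\begin{equation}\label{eq:lift}
c'(\pi)\equiv c_5(\pi)\pmod 5.
\end{equation}
Note that $\ct$ modulo $5$ depends only on the $5$-core, because the contents along a rim hook are consecutive.

For the second bijection let $\zeta=e^{2\pi i/5}$ and $\OO=\Z[\zeta]$, and let $\sigma$ be the automorphism $\zeta\mapsto\zeta^2$. Put
\[
\tau=\zeta+\zeta^4,\quad\tau'=\sigma\tau,\qquad\omega=\zeta^3-\zeta^2,\quad\omega'=\sigma\omega=\zeta-\zeta^4 .
\]
Then
\begin{gather*}
\tau\tau'=-1,\qquad\omega\omega'=\tau-\tau'=\sqrt5,\qquad\omega=-\tau\omega',\\
\omega^2+\omega'^2=-5,\qquad\omega\bar\omega=1+\tau^2=\tau\sqrt5 .
\end{gather*}
The \emph{weight} of $x=\sum_{r=0}^4m_r\zeta^r\in\Q(\zeta)$ is
\[
\wt{x}=x\bar x+\sigma(x\bar x)=\tfrac12\Big(5\sum m_r^2-\big(\sum m_r\big)^2\Big).
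\]
It is invariant under $\sigma$ and under multiplication by $\zeta$. For $x\in\OO$ define residues modulo $5$ by
\[
s(x)=\sum m_r,\qquad h(x)=\sum rm_r .
\]
The map $s$ is a ring homomorphism with kernel $\omega\OO$, and the pair $(s,h)$ labels the $25$ cosets of $\sqrt5\,\OO$ in $\OO$. We have $\tau\equiv\tau'\equiv2\pmod{\sqrt5}$ and
\begin{gather*}
h(\zeta x)=h(x)+s(x),\qquad h(\sigma x)=2h(x),\qquad h(\bar x)=-h(x),\\
\wt x\equiv2s(x)^2\pmod5 .
\end{gather*}

By \cite{GKS}, the $5$-cores $\gamma$ correspond to the vectors $\vec n\in\Z^5$ with sum $0$, and $|\gamma|=\frac52\sum n_i^2+\sum in_i$. Set
\[
\xi=\xi(\gamma)=\sum_{i=0}^4\Big(n_i+\frac{i-2}5\Big)\zeta^{i-2}=\frac1\omega+\sum_{i=0}^4n_i\zeta^{i-2}.
\]
This identifies the $5$-cores with
\[
\CC=\frac1\omega+\omega\OO,\qquad\mbox{and}\qquad\wt{\xi}=|\gamma|+1 .
\]
Whenever $x+\bar x\in\sqrt5\,\OO$, let
\[
g(x)=s\big((x+\bar x)/\sqrt5\big).
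\]
Thus $g(\sigma x)=-g(x)$. For a $5$-core we have $\xi+\bar\xi=(n_1+n_3)\omega^2+(n_0+n_4)\omega'^2$, so
\[
g(\xi)=3(n_1+n_3)+2(n_0+n_4)\equiv\sum_i ir_i(\gamma,5).
\]
If we write $\xi=1/\omega+\omega y$, then also $(\xi+\bar\xi)/\sqrt5=(y-\bar y)/\omega'$. Therefore
\begin{equation}\label{eq:g}
g(\xi)\equiv\ct(\gamma)\equiv h(y)\pmod5 .
\end{equation}
The four Galois conjugates of $\CC$ are the sets $a/\omega'+\omega\OO$ with $a=1,2,3,4$. So, if $K\subset\OO$ is a coset of $\sqrt5\,\OO$ with labels $s\neq0$ and $h$, then
\begin{equation}\label{eq:rot}
\zeta^{-h/s}K/\omega'\ \mbox{ is a Galois conjugate of }\CC,\mbox{ determined by }s.
\end{equation}
Here $h/s$ is computed modulo $5$.

The third bijection concerns pairs $(\xi,\xi')\in\CC^2$. Write $\xi=1/\omega+\omega y$ and $\sigma\xi'=1/\omega'+\omega'z$, and put
\[
x=-\frac{\xi}{\omega'}+\frac{\sigma\xi'}{\omega}=\tau y+\tau'z,\qquad
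x'=-\frac{\xi}{\omega}-\frac{\sigma\xi'}{\omega'}=1-y-z .
\]
The matrix applied here to $(\xi,\sigma\xi')$ is unitary. It is essentially one of Klein's generators of the binary icosahedral group. Hence
\[
N:=\wt\xi+\wt{\xi'}=\wt x+\wt{x'} .
\]
The inverse map is given by
\begin{equation}\label{eq:inv}
\sqrt5\,y=x+\tau'x'-\tau',\qquad\sqrt5\,z=\tau-x-\tau x'.
\end{equation}
So $\CC^2$ is mapped bijectively onto
\begin{equation}\label{eq:image}
\{(x,x')\in\OO^2:\ s(x)+2s(x')=2,\quad h(x)+2h(x')=0\}.
\end{equation}
The five choices of $(s(x),s(x'))$ correspond to the five residues of $N$:
\begin{equation}\label{eq:five}
\begin{array}{c|ccccc}
N\bmod5&0&1&2&3&4\\ \hline
(s(x),s(x'))&(1,3)&(3,2)&(0,1)&(2,0)&(4,4)
\end{array}
\end{equation}
By \eqref{eq:g} we have $h(y)=g(\xi)$ and $h(z)=2g(\xi')$, and so
\begin{equation}\label{eq:birank}
g(\xi)+2g(\xi')=-h(x').
\end{equation}

The fourth bijection applies when $5\mid N$. This part of \eqref{eq:image} is described by $s(x)=1$ and $\bar x'+\tau x\in\sqrt5\,\OO$. Since $1+\tau^2=\tau\sqrt5$, the substitution
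\[
x=\tau e-e',\qquad\bar x'=e+\tau e'
\]
identifies it with
\begin{equation}\label{eq:ee}
\{(e,e')\in\OO^2:\ 2s(e)-s(e')=1\},\qquad\mbox{and}\qquad N=\wt{\omega e}+\wt{\omega e'} .
\end{equation}
From \eqref{eq:inv} we find that $y-\bar y=e-\bar e$ and $z-\bar z=\tau(e'-\bar e')$. Applying $h$, we obtain
\begin{equation}\label{eq:gh}
g(\xi)=h(e),\qquad g(\xi')=h(e').
\end{equation}

\section{Combinatorial proofs modulo $5$ and $25$}\label{sec:3}

In this section $(\mu,\nu)$ is the $2$-quotient of $\pi$, and $\xi,\xi'$ represent the $5$-cores of $\mu,\nu$. Let $\hat\mu_i,\hat\nu_i$ be the components of their $5$-quotients, and put $\rho=\sum_i(|\hat\mu_i|+|\hat\nu_i|)$. Then
\begin{equation}\label{eq:N}
w+2=N+5\rho .
\end{equation}
None of the operations below changes the $2$-core, so all of them preserve the BG-rank.

Let $w\equiv2,3$ or $4\pmod5$. By \eqref{eq:five}, neither $s(x)$ nor $s(x')$ is zero. The map
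\[
(x,x')\longmapsto\big(\zeta^{2/s(x)}x,\ \zeta^{-1/s(x')}x'\big)
\]
has order $5$, and it preserves $N$ and the conditions in \eqref{eq:image}. It increases \eqref{eq:birank} by $1$. Keeping both $5$-quotients fixed, we arrive at the following combinatorial proof of all the congruences \eqref{eq:mod5}.

\begin{theorem}\label{thm:5}
If $w\equiv2,3,4\pmod5$, the partitions counted by $p_j(n)$ fall into orbits of size five. On each orbit $\ct(\mu)+2\ct(\nu)$ takes every value modulo $5$.
\end{theorem}

This statistic is Garvan's $5$-core-birank of $(\mu,\nu)$. Its equidistribution was proved in \cite{G2} by means of modular functions. Only the orbits are new.

Now let $w\equiv23\pmod{25}$. Then $5\mid N$, and \eqref{eq:ee}, \eqref{eq:N} give
\begin{equation}\label{eq:sum}
\wt{e/\omega'}+\wt{e'/\omega'}+\rho\equiv0\pmod5 .
\end{equation}
For $e\in\OO$ put
\[
d(e)=\begin{cases}h(e/\omega'),&\mbox{if }s(e)=0,\\
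g\big(\zeta^{-h(e)/s(e)}e/\omega'\big),&\mbox{if }s(e)\ne0,\end{cases}
\]
and define, modulo $5$,
\[
c''(\pi)=\begin{cases}\ct(\mu),&\mbox{if }s(e)s(e')\ne0,\\
d(e)+d(e')+\sum_{i=0}^4 i\,(|\hat\mu_i|+|\hat\nu_i|),&\mbox{otherwise.}\end{cases}
\]

\begin{theorem}\label{thm:25}
If $24n\equiv1+3(4j-1)^2\pmod{25}$, then the pair $(c',c'')$ splits the partitions counted by $p_j(n)$ into $25$ equal classes.
\end{theorem}

\begin{proof}
By \eqref{eq:gh}, $c'=h(e)+h(e')-1$. If $s(e)s(e')\neq0$, then $c''=h(e)$. Multiplying $e$ and $e'$ by independent powers of $\zeta$ then produces each value of $(c',c'')$ once.

Otherwise exactly one of $s(e),s(e')$ is zero. The two cases are alike, so let $s(e)\ne0=s(e')$. The map $e\mapsto\zeta e$ adds $s(e)$ to $c'$ and fixes $c''$. It is therefore enough to show that $c''$ is equidistributed. We separate three cases, following the treatment of $p(25n+24)$ in \cite{GKS}.

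If $5\nmid\rho$, a simultaneous cyclic shift of the two $5$-quotients adds $\rho$ to $c''$.

If $5\mid\rho$ and $s(e'/\omega')\ne0$, the map $e'\mapsto\zeta e'$ adds $s(e'/\omega')$ to $c''$.

If $5\mid\rho$ and $s(e'/\omega')=0$, then $5$ divides $\wt{e'/\omega'}$, and by \eqref{eq:sum} it divides $\wt{e/\omega'}$. Fix $h(e)$, $e'$ and the quotients. By \eqref{eq:rot}, $e$ now runs through the $5$-cores $\gamma$ of a fixed norm $\equiv4\pmod5$, and $d(e)=\pm\ct(\gamma)$ with a fixed sign. The $5$-core crank is equidistributed on these cores \cite{GKS}. By \eqref{eq:c5}, so is $d(e)$.
\end{proof}

\section{Pairs of $5$-cores and the lattice $\mathsf E_8$}\label{sec:4}

A \emph{weighted set} is a finite disjoint union of semilinear sets, each with an integer-valued quadratic weight. We write $F+F'$ for the disjoint union and $aF$ for $a$ copies of $F$. The Cartesian product, in which weights are added, is written $FF'$. The notation $F\cong F'$ means that there is a weight-preserving piecewise affine bijection between $F$ and $F'$. This is an equivalence relation, and it is compatible with sums and products. We shall never cancel a term from both sides of such a relation, since this need not leave finitely many pieces.

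Our basic sets, all weighted by $\wt{\cdot}$, are $\CC$, $\OO$ and
\begin{gather*}
\alpha=\sqrt5\,\CC,\qquad\beta=\sqrt5\,\OO,\qquad\theta=\omega\OO,\qquad Y=\omega'+\sqrt5\,\OO,\\
C_r=\{\xi\in\CC:\wt\xi\equiv r\pmod5\},\quad0\le r\le4 .
\end{gather*}
Thus $\alpha$ and $\beta$ are copies of $\CC$ and $\OO$ with the weights multiplied by $5$. Each $C_r$ is a coset of $\sqrt5\,\OO$, because $\wt\xi\equiv1+h(\xi-1/\omega)\pmod5$. The set $Y$ is the disjoint union of the five sets $\zeta^i\alpha$, and $g=2i$ on $\zeta^i\alpha$. We also put
\[
P=C_2C_3,\qquad P'=C_1C_4,\qquad V_i=C_2^i+C_3^i,\qquad T=V_2+P .
\]

\begin{lemma}\label{lem:basic}
We have
\[
\theta\cong\beta+20\alpha,\qquad C_0\cong5\alpha,\qquad\OO\cong\theta+10V_1,\qquad\CC^2\cong\theta V_1+5T .
\]
The pairs in $\CC^2$ with $5\mid N$ and a prescribed value of $g(\xi)+g(\xi')$ form a set $\cong2\alpha\beta+15\alpha^2$.
\end{lemma}

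\begin{proof}
Let $K$ be one of the $20$ cosets in \eqref{eq:rot}. Then $\omega K\cong\alpha$, which gives the first relation. It also gives the last assertion, by \eqref{eq:ee} and \eqref{eq:gh}. Indeed, two choices of $(s(e),s(e'))$ have a zero entry, and each contributes $\alpha\beta$. The other three contribute $5\alpha^2$ each.

The map $v\mapsto\sum v_r\zeta^r/\sqrt5$ identifies the root lattice $\mathsf A_4$, weighted by $\frac12v\cdot v$, with $\omega^{-1}\OO$. It identifies $5\mathsf A_4^*$ with $\sqrt5\,\OO$. Up to sign and order, the only vectors of weight $2$, $3$ and $5$ in $\mathsf A_4$ are
\[
(1,1,0,-1,-1),\qquad(2,0,0,-1,-1),\qquad(2,1,0,-1,-2).
\]
Hence two cosets of $\sqrt5\,\OO$ in $\omega^{-1}\OO$ are isometric if both contain an element of the same weight $2$, $3$ or $5$. The cosets $C_2,C_3,C_0$ contain elements of these three weights. If $s=\pm1$, then $K$ contains some $\pm\zeta^i$, so $K\cong C_2$. If $s=\pm2$, then $K$ contains some $\pm\tau\zeta^i$, so $K\cong C_3$. Since $\wt{\omega'}=5$, we have $C_0\cong Y\cong5\alpha$. This proves the second and third relations. The fourth is now read off from \eqref{eq:image} and \eqref{eq:five}.
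\end{proof}

The involution $\iota(x)=-\bar x$ preserves $\alpha,\beta,Y$ and every $C_r$, and it changes the sign of $g$. We let it act on all factors of a product at once. We write $F\approx F'$ if $F\cong F'$ by a bijection that commutes with the involutions. For any weighted set $F$, let $[F]$ be $F+F$ with the involution that exchanges the two copies. If $F'$ carries an involution, then $[F]F'\approx[FF']$. Note that $Y\approx[2\alpha]+\alpha$.

\begin{lemma}\label{lem:quad}
There are weighted sets $S,S',H$ such that
\begin{gather}
C_2^2\cong S+4\alpha C_4,\qquad C_3^2\cong S'+4\alpha C_1,\label{eq:q1}\\
C_1C_3\approx[S+\alpha C_4]+\alpha C_4,\qquad C_2C_4\approx[S'+\alpha C_1]+\alpha C_1,\label{eq:q2}\\
P\approx[\alpha\beta+7\alpha^2]+\alpha^2,\qquad P'\approx[\alpha\beta+5\alpha^2]+\alpha\beta,\label{eq:q3}\\
C_3C_4\cong H+4\alpha C_2,\qquad C_1^2+[H]\approx\beta C_2+[\alpha C_2].\label{eq:q4}
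\end{gather}
\end{lemma}

\begin{proof}
Consider the lattice
\[
L=\big\{(u,v)/\sqrt5:\ u,v\in\OO,\ s(u)+2s(v)=0\big\},
\]
and let $Q$ be the sum of the weights of the two coordinates. The form $Q$ is integral on $L$, and $L$ contains $(\omega^{-1}\OO)^2=\mathsf A_4\oplus\mathsf A_4$ with index $5$. So $L$, with the inner product $Q(a+b)-Q(a)-Q(b)$, is even and unimodular. It is therefore $\mathsf E_8$. Its automorphism group is the Weyl group $\mathcal W$, and $\iota\in\mathcal W$.

Let $K,K'$ be any of the cosets $C_r,\beta,Y$. On each of them $g(u+\sqrt5y)=g(u)+2s(y)$ for $y\in\OO$. Hence, for $a\in\Z/5\Z$, the \emph{block}
\[
(KK')_a=\{(u,v)\in KK':\ g(u)+2g(v)=a\}
\]
is a coset of $5L$ in $L$. The involution $\iota$ sends $(KK')_a$ to $(KK')_{-a}$.

We use three standard facts about the affine Weyl group \cite[Ch.~4]{H}, \cite[Ch.~21]{CS}. Every coset of $5L$ is $\mathcal W$-equivalent to $\Lambda+5L$ for a unique dominant $\Lambda\in L$ whose inner product with the highest root is at most $5$. The minimum of $Q$ on the coset is $Q(\Lambda)$. The stabilizer of $\Lambda+5L$ in $\mathcal W$ is generated by the reflections in the simple roots orthogonal to $\Lambda$, together with the reflection in the highest root if that inner product equals $5$.

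In Bourbaki's numbering the highest root has coefficients $2,3,4,6,5,4,3,2$. In terms of the fundamental weights $\Lambda_i$, there are thus fifteen orbits:
\[
\begin{array}{c|cccccccc}
\Lambda&0&\Lambda_8&\Lambda_1&\Lambda_7&\Lambda_2&2\Lambda_8&\Lambda_1+\Lambda_8&\Lambda_6\\ \hline
Q(\Lambda)&0&1&2&3&4&4&5&6
\end{array}
\]
\[
\begin{array}{c|ccccccc}
\Lambda&\Lambda_3&\Lambda_7+\Lambda_8&2\Lambda_1&\Lambda_2+\Lambda_8&\Lambda_1+\Lambda_7&\Lambda_5&\Lambda_1+\Lambda_2\\ \hline
Q(\Lambda)&7&7&8&8&9&10&11
\end{array}
\]
Since $Q$ is constant modulo $5$ on a coset, the minimum of a block can be found from a few small cores. By \eqref{eq:g}, the values of $g$ on the $5$-cores of small weight are
\[
\begin{array}{c|cccccc}
\wt\xi&1&2&3&4&6&7\\ \hline
g(\xi)&0&0&\pm1&0,\pm2&\pm2&\pm1,\pm2,\pm2
\end{array}
\]
The last two columns come from $(3,2)$, from $(5,1),(4,1,1),(3,3)$, and from their conjugates. Also, $0$ is the only element of $\beta$ of weight less than $10$. We obtain the following minima of $Q$ on the blocks:
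\[
\begin{array}{c|ccccccccc}
&C_2^2&C_3^2&C_1C_3&C_2C_4&C_2C_3&C_1C_4&C_3C_4&C_1^2&\beta C_2\\ \hline
a=0&4&11&9&6&10&5&7^*&2&2\\
a=\pm1&9&6&9&6&10&5&7&7&7^*\\
a=\pm2&9&6&4&11&5&10&7&7&7
\end{array}
\]
Here $7$ means that the minimum $7$ is attained once, and $7^*$ that it is attained twice. These two entries must therefore belong to the two different orbits with minimum $7$. In the blocks marked $4$, the first coordinate of the minimal vector has weight $1$ or $2$. In $2L$ this weight lies in $\frac45\Z$, so these blocks belong to $\Lambda_2$. It follows that blocks with the same entry are isometric.

Next, the map $(u,v)\mapsto(\zeta^{-g(v)}u,v)$ shows that
\[
\alpha K\approx(YK)_0 .
\]
For $K=\beta,C_1,C_2,C_4,Y$ this block has the entry $5,6,7,9,10$, respectively. Let $S,S',H$ be blocks with the entries $4,11,7^*$. The relations \eqref{eq:q1}--\eqref{eq:q4} can now be read off from the table, provided that we prove the following claim. Two $\iota$-stable cosets with the same minimum $2,5,6,9$ or $10$ are related by an element of $\mathcal W$ that commutes with $\iota$.

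Move both cosets to $\Lambda+5L$. This turns $\iota$ into two involutions in the stabilizer of $\Lambda+5L$, and we must show that they are conjugate there. In the five cases the stabilizer is the Weyl group of
\[
\mathsf D_7,\qquad\mathsf D_6,\qquad\mathsf D_5+\mathsf A_2,\qquad\mathsf D_5+\mathsf A_2,\qquad\mathsf A_4+\mathsf A_4 .
\]
Define the rank of an involution to be the dimension of its $(-1)$-eigenspace. For $\iota$ this space consists of the pairs of real elements, so the rank is $4$. The inner product of two real pairs in $L$ is an integer lying in $\frac25\Z$, and so it is even. Both properties pass to our two involutions.

An involution in the Weyl group of $\mathsf D_n$ consists of disjoint signed transpositions and an even number of sign changes. Four sign changes would put two roots with odd inner product into the $(-1)$-eigenspace, so there are at most two. The rank is then at most $\lfloor n/2\rfloor+1$. Equality requires two sign changes and $\lfloor n/2\rfloor-1$ transpositions, and such elements form one conjugacy class. For $\mathsf A_2$ and $\mathsf A_4$ the largest ranks are $1$ and $2$, each attained by one class. In all five cases these largest ranks add up to exactly $4$. So both involutions have the largest rank in every factor, and the claim follows.
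\end{proof}

\section{Identities for tuples of $5$-cores}\label{sec:5}

We kept track of $\iota$ because it allows a form of division by $2$.

\begin{lemma}\label{lem:half}
If $[G]+F\approx[G']+F$, then $G+F\cong G'+F$.
\end{lemma}

\begin{proof}
Order the components of $F$, and order each component lexicographically. The set $F_0=\{x\in F:x\le\iota(x)\}$ is semilinear. The sets $G+F_0$ and $G'+F_0$ contain one point from each orbit of the involution on the two sides. Apply the given bijection to a point of $G+F_0$, and follow it by the involution if the image lies outside $G'+F_0$. This shows that $G+F_0\cong G'+F_0$. Now add $F\setminus F_0$ to both sides.
\end{proof}

From \eqref{eq:q3} we have
\begin{equation}\label{eq:P}
P\cong2\alpha\beta+15\alpha^2,\qquad P'\cong3\alpha\beta+10\alpha^2 .
\end{equation}
We shall need three more identities of this type.

\begin{lemma}\label{lem:three}
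Let $X=C_1C_2^2+C_4C_3^2$ and $W=C_4C_2^3+C_1C_3^3$. Then
\begin{align}
X&\cong\alpha\beta^2+25\alpha^2\beta+100\alpha^3,\label{eq:X}\\
W&\cong11\alpha^2\beta^2+115\alpha^3\beta+400\alpha^4,\label{eq:W}\\
V_5&\cong\alpha^2\beta^3+60\alpha^3\beta^2+575\alpha^4\beta+1750\alpha^5.\label{eq:V}
\end{align}
\end{lemma}

\begin{proof}
Multiply the second relation in \eqref{eq:q4} by $C_3$. By \eqref{eq:q2} and \eqref{eq:q3}, its two sides become
\begin{align*}
C_1(C_1C_3)+[C_3H]&\approx[C_1S+C_3H+\alpha P'+\alpha^2\beta+5\alpha^3]+\alpha^2\beta,\\
\beta P+[\alpha P]&\approx[\alpha\beta^2+7\alpha^2\beta+\alpha P]+\alpha^2\beta .
\end{align*}
Lemma \ref{lem:half} and \eqref{eq:P} give
\[
C_1S+C_3H+5\alpha^2\beta+15\alpha^3\cong\alpha\beta^2+10\alpha^2\beta+15\alpha^3 .
\]
Add $15\alpha^2\beta+85\alpha^3$ to both sides. The result is \eqref{eq:X}, because by \eqref{eq:q1} and \eqref{eq:q4}
\[
X\cong C_1S+C_3H+4\alpha(P'+P)\cong C_1S+C_3H+20\alpha^2\beta+100\alpha^3 .
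\]

Next we decompose $C_1C_2C_3$ in two ways, using \eqref{eq:q2} and \eqref{eq:q3}:
\begin{align*}
C_2(C_1C_3)&\approx[C_2S+\alpha C_2C_4+\alpha S'+\alpha^2C_1]+\alpha^2C_1,\\
C_1P&\approx[(\alpha\beta+7\alpha^2)C_1]+\alpha^2C_1 .
\end{align*}
By Lemma \ref{lem:half},
\[
C_2S+\alpha C_2C_4+\alpha S'+2\alpha^2C_1\cong(\alpha\beta+8\alpha^2)C_1 .
\]
On the other hand, \eqref{eq:q1} and \eqref{eq:q2} give
\[
C_2^3\cong C_2S+4\alpha C_2C_4\cong C_2S+\alpha C_2C_4+6\alpha S'+9\alpha^2C_1 .
\]
This proves the first of the relations
\begin{equation}\label{eq:cubes}
C_2^3\cong5\alpha S'+(\alpha\beta+15\alpha^2)C_1,\qquad
C_3^3\cong5\alpha S+(\alpha\beta+15\alpha^2)C_4 .
\end{equation}
The second follows in the same way, since \eqref{eq:q1}--\eqref{eq:q3} are symmetric under $C_r\leftrightarrow C_{5-r}$, $S\leftrightarrow S'$.

Put $Z=C_1S+C_4S'$ and $J=24\alpha^2\beta+80\alpha^3$. By \eqref{eq:q1} we have $X\cong Z+8\alpha P'\cong Z+J$. So \eqref{eq:X} says that
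\begin{equation}\label{eq:Z}
Z+J\cong(\alpha\beta^2+\alpha^2\beta+20\alpha^3)+J .
\end{equation}
As $J$ is returned unchanged, one copy of it lets us replace any number of copies of $Z$, one at a time. By \eqref{eq:cubes},
\[
W\cong5\alpha Z+2(\alpha\beta+15\alpha^2)P'\cong5\alpha Z+6\alpha^2\beta^2+110\alpha^3\beta+300\alpha^4 .
\]
The right side contains $\alpha J$, and five applications of \eqref{eq:Z} yield \eqref{eq:W}.

Similarly, \eqref{eq:q1} gives $P^2=C_2^2C_3^2\cong SS'+4\alpha Z+2\alpha J$. With \eqref{eq:Z} and \eqref{eq:P} this becomes
\begin{equation}\label{eq:SS}
SS'+4\alpha^2\beta^2+52\alpha^3\beta+240\alpha^4\cong4\alpha^2\beta^2+60\alpha^3\beta+225\alpha^4 .
\end{equation}
Finally, we use \eqref{eq:cubes}, then \eqref{eq:q1} and \eqref{eq:X}, and then \eqref{eq:Z}:
\begin{align*}
V_5&\cong5\alpha(C_2^2S'+C_3^2S)+(\alpha\beta+15\alpha^2)X\\
&\cong10\alpha SS'+20\alpha^2Z+\alpha^2\beta^3+40\alpha^3\beta^2+475\alpha^4\beta+1500\alpha^5\\
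&\cong10\alpha SS'+\alpha^2\beta^3+60\alpha^3\beta^2+495\alpha^4\beta+1900\alpha^5 .
\end{align*}
Apply \eqref{eq:SS}, multiplied by $\alpha$, ten times. Each step removes $\alpha SS'+15\alpha^5$ and adds $8\alpha^4\beta$, and the terms it requires are present at every stage. We end with \eqref{eq:V}.
\end{proof}

\section{Cranks modulo all powers of $5$}\label{sec:6}

For a weighted set $F$, let $F^\circ$ be the subset where the weight is divisible by $5$. Let $U(F)$ be $F^\circ$ with the weights divided by $5$. Both operations respect $\cong$. The key to our construction is that $U$ takes products of copies of $\CC$ and $\OO$ to disjoint unions of such products.

\begin{lemma}\label{lem:U}
For all $a,b\ge0$ there are nonnegative integers $u_i$ such that
\[
U(\CC^a\OO^b)\cong\sum_{i=0}^{a+b}u_i\,\CC^i\OO^{a+b-i}.
\]
\end{lemma}

\begin{proof}
Call a weighted set \emph{reduced} if it is equivalent to a polynomial in $\alpha,\beta$ with nonnegative integer coefficients. We have shown that $\theta,C_0,P,X,W$ and $V_5$ are reduced. Let $\mathcal M$ be the class of weighted sets
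\[
G\cong R_0+R_1V_1+R_2V_2+R_3V_3+R_4V_4,\qquad R_0,\ldots,R_4\mbox{ reduced}.
\]
The following are identities between polynomials in $C_2$ and $C_3$:
\begin{align*}
V_1V_1&=V_2+2P,&TV_1&=V_3+2PV_1,\\
V_1V_2&=V_3+PV_1,&TV_2&=V_4+PV_2+2P^2,\\
V_1V_3&=V_4+PV_2,&TV_3&=V_5+PV_3+P^2V_1,\\
V_1V_4&=V_5+PV_3,&TV_4&=V_5V_1+P^2V_2 .
\end{align*}
So $\mathcal M$ is closed under multiplication by $V_1$ and by $T$. By Lemma \ref{lem:basic} it is closed under multiplication by $\OO$ and by $\CC^2$. Hence $\CC^a\OO^b$ is of the form $G$ or $\CC G$ with $G\in\mathcal M$.

All weights in a reduced set are multiples of $5$, and $\CC=C_0+\cdots+C_4$. Therefore
\[
G^\circ\cong R_0,\qquad(\CC G)^\circ\cong R_0C_0+2R_1P+R_2X+R_3W+R_4V_5 .
\]
Both sets are reduced. Dividing the weights by $5$ turns $\alpha,\beta$ into $\CC,\OO$. The resulting polynomial is homogeneous, since $\cong$ preserves the dimension of the ambient space.
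\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
By repeated use of \eqref{eq:tower}, the $\ell$-tuples of $5^m$-cores are in piecewise affine bijection with
\[
\mathcal T=\prod_{i=0}^{m-1}\big(5^{i/2}\CC\big)^{\ell5^i}.
\]
Here $5^{i/2}\CC$ is the dilate of $\CC$, in which weights are multiplied by $5^i$. A tuple of total norm $w$ receives the weight $w+\delta$, where $\delta=\ell(25^m-1)/24$. So the tuples with $24w\equiv\ell\pmod{5^m}$ make up $U^m(\mathcal T)$.

Define $F_1=U(\CC^\ell)$ and $F_{i+1}=U(F_i\,\CC^{\ell5^i})$. Then $U^m(\mathcal T)\cong F_m$. Applying Lemma \ref{lem:U} at each of the $m$ steps, we obtain
\begin{equation}\label{eq:normal}
U^m(\mathcal T)\cong\sum_{i=0}^Da_i\,\CC^i\OO^{D-i},\qquad D=\frac{\ell(5^m-1)}4,
\end{equation}
with nonnegative integers $a_i$.

Let $A(q)=q+\cdots$ and $B(q)=1+\cdots$ be the generating functions of $\CC$ and $\OO$, and let $E(q)=\prod_{i\ge1}(1-q^i)$. The Littlewood decomposition and \eqref{eq:normal} give
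\[
\sum_{i=0}^Da_iA(q)^iB(q)^{D-i}=E(q)^{\ell5^m}\sum_{24w\equiv\ell\ (\mathrm{mod}\ 5^m)}p^{(\ell)}(w)\,q^{(w+\delta)/5^m}.
\]
Every coefficient on the right is a multiple of $M$. Since $A^iB^{D-i}=q^i+\cdots$ has integer coefficients, induction on $i$ shows that $M\mid a_i$ for all $i$.

Label the copies of $\CC^i\OO^{D-i}$ in \eqref{eq:normal} by $0,1,\ldots,a_i-1$. The $5^m$-cores of a given tuple of partitions lie in one of these copies. We define the crank of the tuple to be the label of that copy, modulo $M$.

To define the operator, group the labels into runs of $M$ consecutive integers. Send each point of a copy to the same point of the next copy in its run, cyclically. Carry this map back through \eqref{eq:normal}, and leave the $5^m$-quotients unchanged. The operator preserves the norm, has order $M$, and adds $1$ to the crank. Since \eqref{eq:normal} is piecewise affine, so is the operator, and the crank is semilinear.
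\end{proof}

For example, let $\ell=1$ and $m=2$. Then $F_1\cong5\,\CC$ and $F_2\cong5\,U(\CC^6)$, where $5$ counts copies, and
\[
(\CC^6)^\circ\cong\big((\theta V_1+5T)^3\big)^\circ\cong60\theta^2P^2+75\theta V_5+875P^3 .
\]
Every $a_i$ is visibly a multiple of $25$. The first nonzero one is $a_2=5(240+75)=1575=p(24)$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The BG-rank, the norm modulo $5^m$ and $c_5$ depend only on the $t$-core, where $t=2\cdot5^m$. So it suffices to define $c$ and $\widehat O$ on $t$-cores and to keep the $t$-quotient fixed. By \eqref{eq:tower}, the $t$-cores in $\mathcal P_m$ are in piecewise affine bijection with the triples $(j,\mu,\nu)$. Here $j\in\Z$ is the BG-rank, and $(\mu,\nu)$ lies in the set $U^m(\mathcal T)$ for $\ell=2$.

The first factor $\CC^2$ of $\mathcal T$ records the $5$-cores $\xi,\xi'$ of $\mu,\nu$, and $c'=g(\xi)+g(\xi')-1$. By Lemma \ref{lem:basic}, each of the five level sets of $c'$ in $F_1$ is equivalent to $2\,\CC\OO+15\,\CC^2$. We carry out the remaining $m-1$ steps in the same way on each level set. This gives a decomposition \eqref{eq:normal} in which $c'$ is constant on every copy of $\CC^i\OO^{D-i}$, and takes each value on $a_i/5$ of these copies.

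We may therefore choose the labels to be congruent to $c'$ modulo $5$. By \eqref{eq:tang}, the previous proof applies with $M=5^k$. It provides $c$ and $\widehat O$, which leave $j$ untouched and satisfy (i) and (ii). Property (iii) follows from \eqref{eq:lift}.
\end{proof}

\section{Outlook}\label{sec:7}

The partitions with a prescribed $\ell$-core correspond to $\ell$-tuples of partitions. So Theorem \ref{thm:general} also provides cranks when the BG-rank is replaced by the $\ell$-core.

Our recursion involves finitely many choices, such as the isometries in Lemma \ref{lem:quad}, and the number of pieces grows quickly with $m$. A closed formula in the spirit of Theorem \ref{thm:25} would be welcome, beginning with $p(125n+99)$.

Inequalities enter the construction only through Lemma \ref{lem:half}. We do not know whether they can be avoided. If they can, the cranks would depend only on the residues of the numbers $r_i(\pi,t)$ to a fixed modulus.

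Finally, it is natural to ask for an analogue of Lemma \ref{lem:U} for $7$-cores. It would extend the crank modulo $49$ of \cite{G1} to all powers of $7$.

\end{document}
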